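# A short proof of the classification of conservation laws of variable-coefficient diffusion–convection equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanova, Popovych and Sophocleous classified the local conservation laws, of all orders, of the equations $f(x)u_t=(g(x)A(u)u_x)_x+h(x)B(u)u_x$. We give a short complete proof. One coefficient of the adjoint equation shows that characteristics depend only on $t$ and $x$. For a nonlinear equation, either the characteristics separate variables or the drift velocity is a polynomial of degree at most two. The exceptional equations then come from the normal forms of that polynomial. As a complement, we correct the accompanying list of first-level potential conservation laws.

## 1. Known results and what is new

The main theorem of [1] is its Theorem 3, the classification of local conservation laws up to the extended equivalence group. It was announced in [2]. The only proof I know is the one in [1], which has four stages:

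1. The orders of the density and the flux are lowered by induction.
2. A determining system for both is integrated.
3. Four cases for $(A,B)$ are treated. One splits further according to $\dim\langle f,xf,h_x,(xh)_x\rangle$, using an auxiliary function and six constants.
4. The inequivalent values of a $2\times2$ matrix are considered separately. This stage yields six of the twelve cases and is not written out.

Bryant and Griffiths [3] and Popovych and Samoilenko [4] proved that a second-order evolution equation has $0$, $1$, $2$ or infinitely many independent conservation laws. Their normal forms use transformations that leave our class, so they do not give the list of [1]. We do not use these results.

**The new proof** is Section 3.

- Stages 1 and 2 are replaced by reading off one coefficient, with no induction and no unknown flux.
- Stage 3 is replaced by one dichotomy. All four families with a single law come from one identity.
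- Stage 4 is replaced by completing a square, and is carried out in full.

The adjoint equation, and its use for bounding orders, are standard [5–8]. Equation (3) below and the quadratic polynomial, there called $-Z$, also occur in [1]. What is new is the shorter route to the complete list. No result of [1] is assumed.

**A correction.** The last theorem of [1], on potential conservation laws, is false as stated. Section 4 gives a counterexample and proves the corrected first-level list by the same method. Section 3 does not depend on Section 4.

## 2. Statement

The change $x\mapsto\int dx/g$ makes $g=1$. As in [1], we therefore study

$$f(x)u_t=(A(u)u_x)_x+h(x)B(u)u_x. \tag{1}$$

All functions are smooth, $f$ and $A$ have no zeros, and $t,x,u$ range over open intervals. Let $a,b$ be primitives of $A,B$, with $a=Au$ if $A$ is constant and $b=Bu$ if $B$ is constant. Angle brackets denote real linear spans. An absent convection term may be written either as $B=0$ or as $B=1$, $h=0$.

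**Conservation laws.** Eliminate $t$-derivatives of $u$ using (1). We then work with smooth functions of $t$, $x$ and finitely many $u_j=\partial_x^ju$. Write $D_t$ and $D=D_x$ for the total derivatives. A *conservation law* is a pair $(F,G)$ with $D_tF+DG=0$, taken modulo the trivial pairs $(DH,-D_tH)$. Its *characteristic* is

$$\lambda=\frac1f\frac{\delta F}{\delta u},\qquad\text{where}\quad \frac{\delta F}{\delta u}=\sum_j(-D)^jF_{u_j}.$$

**Equivalence.** The *usual* group consists of affine changes of each of $t,x,u$, multiplication of the equation by a constant, and transfer of a constant factor between $h$ and $B$. An element of the *extended* group is a map

$$S_\varepsilon:\quad d\tilde x=\omega\,dx,\quad \tilde f=f/\omega^2,\quad \tilde h=h/\omega,\quad \tilde B=B+\varepsilon A,\qquad \omega=e^{\varepsilon\int h\,dx},$$

followed by an element of the usual group. The map $S_\varepsilon$ multiplies characteristics by $\omega$. Below, "equivalent" refers to the extended group.

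| Row | Equation | Characteristics |
|---|---|---|
| 1 | $h=1$ | $1$ |
| 2 | $A=1,\ B'\not\equiv0,\ f=-h(1/h)''$ | $e^t/h$ |
| 3 | $B=1,\ f=h'$ | $e^t$ |
| 4 | $B=1,\ f=h'+h/x$ | $e^tx$ |
| 5a | $B=0$ | $1,\ x$ |
| 5b | $B=1,\ f=h=1$ | $1,\ x+t$ |
| 5c | $B=1,\ f=h=e^x$ | $e^t,\ e^t(x+t)$ |
| 5d | $B=1,\ f=\lvert x\rvert^{\mu-1},\ h=xf$ | $e^{\mu t},\ e^{(\mu+1)t}x$ |
| 6 | $B=1,\ f=x^{-3}e^{-\mu/x},\ h=x^2f,\ \mu\in\{0,1\}$ | $e^{\mu t}x,\ e^{\mu t}(tx-1)$ |
| 7 | $B=1,\ f=\lvert x-1\rvert^{\mu-3/2}\lvert x+1\rvert^{-\mu-3/2},\ h=(x^2-1)f$ | $e^{(2\mu+1)t}(x-1),\ e^{(2\mu-1)t}(x+1)$ |
| 8 | $B=1,\ f=(x^2+1)^{-3/2}e^{\mu\arctan x},\ h=(x^2+1)f$ | $e^{\mu t}(x\cos t+\sin t),\ e^{\mu t}(x\sin t-\cos t)$ |
| 9 | $A=1,\ B=0$ | all $\lambda(t,x)$ with $f\lambda_t+\lambda_{xx}=0$ |

Here $\mu$ is a constant. This is the list of [1], with the same numbering. Row 7 is written so that the relative sign of $f$ and $h$ is also correct for $|x|<1$.

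**Theorem 1.** *Each listed $\lambda$ is the characteristic of the conservation law*

$$(F,G)=\bigl(f\lambda u,\ -\lambda Au_x+\lambda_xa-h\lambda b\bigr). \tag{2}$$

*A linear equation (1) is equivalent to row 9, and its characteristics are exactly those listed there.*

*For a nonlinear equation, the space of conservation laws has dimension at most $2$. If the dimension is $1$, the equation is equivalent to one in exactly one of rows 1–4. If it is $2$, the equation is equivalent to one in exactly one of rows 5a–8. In both cases the listed characteristics give a basis.*

## 3. Proof of Theorem 1

**Lemma.** *Taking the characteristic is an isomorphism from the space of conservation laws onto the space $\Lambda$ of functions $\lambda(t,x)$ such that*

$$f\lambda_t+A(u)\lambda_{xx}-B(u)(h\lambda)_x=0\quad\text{for all }u. \tag{3}$$

*Proof.* We use the textbook fact that $\delta F/\delta u=0$ if and only if $F=DH$ for some $H$ [5, Theorem 4.7]. For a conserved pair with $F=DH$, we have $D(G+D_tH)=0$. So $G+D_tH$ is a function of $t$, which can be absorbed into $H$. Hence a law is trivial exactly when $\lambda=0$.

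Write $\equiv$ for equality modulo the image of $D$. Let $\eta$ be a variation of $u$, obeying the linearized equation $fD_t\eta=D^2(A\eta)+hD(B\eta)$. The variation of $F$ is $\sum F_{u_j}D^j\eta\equiv f\lambda\eta$. Varying $D_tF+DG=0$ and integrating by parts gives

$$0\equiv D_t(f\lambda\eta)\equiv\eta\,\bigl[fD_t\lambda+AD^2\lambda-BD(h\lambda)\bigr].$$

Applying $\delta/\delta\eta$ shows that the bracket vanishes.

Suppose that $u_n$, with $n\ge0$, is the highest variable on which $\lambda$ depends. The coefficient of $u_{n+2}$ in the bracket is $2A\lambda_{u_n}$, which is not identically zero. This is a contradiction. So $\lambda=\lambda(t,x)$, and the bracket is the left side of (3).

Conversely, for $\lambda\in\Lambda$ the pair (2) satisfies

$$D_tF+DG=f\lambda_tu+\lambda_{xx}a-(h\lambda)_xb.$$

By (3), the right side does not depend on $u$. Subtracting its $x$-primitive from $G$ gives a law with characteristic $\lambda$. For the entries of the table the right side is already zero. ∎

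It remains to solve (3).

### Step 1. A dichotomy

If $B\in\langle1,A\rangle$, a map $S_\varepsilon$ makes $B$ constant. If $A$ is constant too, we can make $B=0$ and $A=1$. This is the linear case, and (3) gives row 9. A nonlinear equation is therefore of one of two types.

*Type I: $B\notin\langle1,A\rangle$ and $h$ is not identically zero.* Then (3) forces $(h\lambda)_x=0$, so $\lambda=T(t)/h$. (If $h$ has a zero, then $\Lambda=0$; see Remark 1.)

*Type II: $A$ is nonconstant and $B=1$, with $h=0$ allowed.* Then (3) forces $\lambda_{xx}=0$, so $\lambda=\alpha(t)x+\beta(t)$. Put

$$k=h/f,\qquad m=h'/f.$$

The rest of (3) is $\lambda_t=k\lambda_x+m\lambda$, that is,

$$\alpha'x+\beta'=\alpha\,(k+xm)+\beta\,m. \tag{4}$$

Differentiating twice in $x$ gives $\alpha\,(k+xm)''+\beta\,m''=0$. Unless $k+xm$ and $m$ are both affine, evaluating this at a suitable $x$ confines $(\alpha,\beta)$ to a fixed line. Then $\lambda=T(t)\varphi(x)$ with a fixed affine $\varphi$, and after translating $x$ we may take $\varphi=1$ or $\varphi=x$.

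So there are two possibilities.

- **Separated case.** Every $\lambda\in\Lambda$ has the form $T(t)\varphi(x)$, with $\varphi=1/h$ in type I and a fixed $\varphi\in\{1,x\}$ in type II.
- **Quadratic case.** The equation is of type II, and $m$ and $k+xm$ are affine. This includes $h=0$.

### Step 2. The separated case gives rows 1–4

Suppose $\Lambda\ne0$. Separating variables in (3) gives $\Lambda=\langle e^{\kappa t}\varphi\rangle$, where the constant $\kappa$ satisfies

$$\kappa f\varphi+A\varphi''=B\,(h\varphi)'. \tag{5}$$

Rescale $t$ so that $\kappa\in\{0,1\}$.

Let $\kappa=0$. One of $\varphi''$ and $(h\varphi)'$ vanishes by the choice of $\varphi$, so both vanish by (5). Thus $1/h$ is affine, and we may take $h=1$ or $h=1/x$. The map $S_{-1}$ makes $h=1/x$ constant. This is row 1.

Let $\kappa=1$. For $\varphi=1/h$, $1$ and $x$, identity (5) reads respectively

$$f=-Ah(1/h)'',\qquad f=h',\qquad f=h'+h/x.$$

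The first forces $A$ to be constant, and we scale it to $1$. These are rows 2, 3 and 4.

### Step 3. The quadratic case gives rows 5a–8

Now (4) is a system of two linear ODEs with constant coefficients for $(\alpha,\beta)$. Hence $\dim\Lambda=2$.

Since $m$ and $k+xm$ are affine, $k$ is a polynomial of degree at most $2$, and its $x^2$-coefficient is $-m'$. Rescaling $t$ multiplies $k$ by any nonzero constant. Completing the square, we can therefore bring $k$ to one of

$$0,\quad 1,\quad x,\quad x^2,\quad x^2-1,\quad x^2+1.$$

The value $k=0$ is row 5a. In the other cases only the constant term of $m$ is free, and $(kf)'=mf$ gives $f'/f=(m-k')/k$:

| $k$ | $m$ | $f'/f$ | Row |
|---|---|---|---|
| $1$ | $\mu$ | $\mu$ | 5b, 5c |
| $x$ | $\mu$ | $(\mu-1)/x$ | 5d |
| $x^2$ | $\mu-x$ | $(\mu-3x)/x^2$ | 6 |
| $x^2-1$ | $2\mu-x$ | $(2\mu-3x)/(x^2-1)$ | 7 |
| $x^2+1$ | $\mu-x$ | $(\mu-3x)/(x^2+1)$ | 8 |

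Integration gives the listed $f$ and $h=kf$, up to a common constant factor, which we absorb into $A$.

The scaling $(t,x)\mapsto(rt,rx)$ preserves $k=1$, and $(t,x)\mapsto(rt,x/r)$ preserves $k=x^2$. Each replaces $\mu$ by $\mu/r$, so in these two cases we may take $\mu\in\{0,1\}$. In every row the two listed functions are independent solutions of $\lambda_t=k\lambda_x+m\lambda$, so they form a basis.

### Step 4. The row is unique

The condition $\kappa=0$ is invariant and separates row 1 from rows 2–4. Constancy of $A$ separates row 2 from rows 3 and 4.

An equivalence between type II equations has $\varepsilon h=0$. It therefore changes $x$ affinely and multiplies $\varphi$, $k$ and $m$ by constants. So $\deg\varphi$ separates rows 3 and 4. The normal form of $k$, together with whether $m=0$, separates rows 5a–8. This proves Theorem 1. ∎

**Remark 1 (zeros of $h$ in type I).** The proof in [1] divides by $h$ here, and nothing is lost by doing so. If $h$ has a zero, then $h\lambda=T(t)$ forces $T=0$, so $\lambda=0$ wherever $h\ne0$. By continuity $\lambda=0$ everywhere, unless $h$ vanishes on an interval. In that degenerate case, fix $u$ and apply unique continuation [9] to $f\lambda_t+A\lambda_{xx}=0$. It says that a smooth solution of a linear second-order parabolic equation with smooth coefficients on a rectangle is zero if it vanishes for all $t$ on an $x$-subinterval.

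**Remark 2 (the usual group).** The classification up to the usual group [1, Theorem 2] follows by applying the maps $S_\varepsilon$ to the table.

- Row 1 gives $h=1$ or $h=1/x$. The latter is listed in [2] but omitted in [1].
- Row 2 is preserved, since $\omega e^t/h=e^t/\tilde h$.
- The other rows give $\tilde B=1+\varepsilon A$ or $\tilde B=\varepsilon A$, with coefficients $f/\omega^2$, $h/\omega$ and characteristics $\omega\lambda$, expressed through the old variable $x$.

## 4. Complement: potential conservation laws

Let (1) be nonlinear, and let $\lambda^i$ run through a basis of $\Lambda\neq0$. Adjoin potentials by

$$v^i_x=f\lambda^iu,\qquad v^i_t=\lambda^iAu_x-\lambda^i_xa+h\lambda^ib. \tag{6}$$

All local laws become trivial on this system. Its nontrivial laws are the *first-level potential laws*. Shifting $u$ or changing the primitives only adds functions of $(t,x)$ to the potentials.

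**A counterexample.** By [1, Theorem 6], the equation $fu_t=(u^{-2}u_x)_x$ has potential laws only for $f=1$ and $f=x^{-2}$, up to equivalence. But for *every* $f$, with $v_x=fu$ and $v_t=u^{-2}u_x$,

$$D_t(v^2)+D\Bigl(\frac{2v}{u}-2\int f\,dx\Bigr)=0.$$

This law is nontrivial, as the proof below shows. Under the known hodograph transformation to $x_t=(f(x)x_v)_v$ (see [10]), it becomes conservation of the first moment.

In this section functions are real-analytic, and we work locally near a generic point. When $B=1$, with $h=0$ allowed, put $\nu=k'+2m$. In the quadratic case $\nu$ is constant.

**Theorem 2.** *Up to equivalence, the nonlinear equations with first-level potential laws are the following. The given densities span these laws, and $v$ is the potential of $\lambda$.*

- **(a)** *$f=h=\lambda=1$, $b=ua$, $A$ nonconstant, $B\notin\langle1,A\rangle$. The density is $e^v$.*
- **(b)** *$f=h=\lambda=A=1$, $B=2u$. The densities are $s(t,x)e^v$ with $s_t+s_{xx}=0$.*
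- **(c)** *$A=u^{-2}$, $B=1$, $\dim\Lambda=2$, and $(f\lambda^2)_x=0$ for some nonzero $\lambda\in\Lambda$. The densities are $\lambda^{-2}\sigma(t,v)$, where*
$$\sigma_t+f\lambda^2\sigma_{vv}=\nu\sigma. \tag{7}$$
- **(d)** *Every other equation with $A=u^{-2}$, $B=1$, $\dim\Lambda=2$. The density is $e^{\nu t}w_x^2$, where $v^i=\lambda^iw_x-\lambda^i_xw$.*
- **(e)** *$A=u^{-2}$, $B=1$, $\lambda=1/h$ is affine, and $\nu$ is nonconstant and equals $cf\lambda^2+\gamma$ for constants $c,\gamma$. The densities are $e^{\gamma t}\lambda^{-2}\sigma(v)$ with $\sigma''=c\sigma$.*

Cases (a)–(c) are those of [1], up to the additional point transformations used there. Cases (d) and (e) are missing from [1]. An example of (e) is $h=1$, $f=(2x)^{-1/2}$, with densities $e^{\pm v}$. I make no claim about higher levels, whose treatment in [1] rests on the incomplete list.

*Proof.* In each case below, (6) is a single evolution equation, so the method of the Lemma applies. A law is determined by the variational derivative $\rho$ of its density, and it is trivial exactly when $\rho=0$. Assume $\rho\ne0$.

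**One potential.** Let $\Lambda=\langle\lambda\rangle$ with $\lambda=e^{\kappa t}\varphi$. Since $u=v_x/(f\lambda)$, system (6) is an equation for $v$. The adjoint equation for $\rho=\delta F/\delta v$ is

$$D_t\rho+DQ=0,\qquad fQ=A\lambda^{-2}D(\lambda^2\rho)-hB\rho.$$

As in the Lemma, the top coefficient gives $\rho=\rho(t,x,v)$. The coefficient of $u_1$ then says that $R=Q+\lambda a\rho_v$ is independent of $u$. This condition and the remaining terms read

$$f\lambda\rho_v\,(ua)'+\lambda^{-2}(\lambda^2\rho)_x\,A-h\rho\,B=fR(t,x,v), \tag{8}$$

$$\rho_t+R_x+f\lambda uR_v+h\lambda b\rho_v-a\lambda^{-1}(\lambda^2\rho_v)_x-f\lambda^2ua\rho_{vv}=0. \tag{9}$$

*Every nonzero solution depends on $v$.* Otherwise (9) gives a function $\theta(t,x)$ with $\theta_x=\rho$ and $\theta_t=-R$. Then (8) says that $\lambda\theta\in\Lambda$, so $\theta$ is constant and $\rho=0$.

*Type I.* Here $\lambda=e^{\kappa t}/h$, and we may take $h$ constant if $\kappa=0$. By (8), $B\in\langle1,A,(ua)'\rangle$. Shifting $u$ and $a$ and rescaling, we arrange $b=ua$, with $a=u$ if $A$ is constant.

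The coefficient of $B$ in (8) gives $\rho=s(t,x)e^{cv}$ with $c=h/(f\lambda)$. The rest of (8) is $fR=A\lambda^{-2}(\lambda^2\rho)_x$, whose two sides vanish if $A$ is nonconstant. Whether or not $A$ is constant, (9) reduces to $\rho_t+R_x=0$.

The coefficients of $v^2e^{cv}$ and $ve^{cv}$ now give $c_x=c_t=0$. Hence $\kappa=0$ and $f,h$ are constant, and we scale them to $1$. Then $s_t+As_{xx}=0$, and $As_x$ is independent of $u$. This gives (a) and (b).

*Type II.* By (8), $(ua)'\in\langle1,A\rangle$. So $a$ is fractional linear, and we normalize $a=-1/u$. Then (8) says that $\rho=\lambda^{-2}\sigma(t,v)$ and $R=-k\rho$. Using $\lambda_t=k\lambda_x+m\lambda$, equation (9) becomes (7).

The function $\nu$ is nonconstant, since otherwise $\sigma=e^{\nu t}$ would be a solution independent of $v$. Differentiating (7) in $x$ gives $(f\lambda^2)_x\sigma_{vv}=\nu'\sigma$. Therefore

$$\sigma_{vv}=c(t)\sigma,\qquad \sigma_t=\gamma(t)\sigma,\qquad \gamma=\nu-cf\lambda^2.$$

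So $\sigma$ is a function of $t$ times a function of $v$, and $c$ is constant. Now $c(f\lambda^2)_x=\nu'\neq0$ forces $\kappa=0$. Thus $\gamma$ and $h\lambda$ are constant, which gives (e).

**Two potentials.** Now we are in the quadratic case. The Wronskian of $\lambda^1,\lambda^2$ is nonzero, so the relations $v^i=\lambda^iw_1-\lambda^i_xw$ define $w$ and $w_1$. By (4), system (6) becomes

$$w_x=w_1,\qquad w_{xx}=fu,\qquad w_t=a+kw_x-(m+k')w.$$

The adjoint equation for $\rho=\delta F/\delta w$ is

$$D_t\rho+D^2(A\rho/f)-D(k\rho)-(m+k')\rho=0.$$

The top coefficient gives $\rho=\rho(t,x,v^1,v^2,u)$. The coefficients of $u_2$ and $u_1^2$ give

$$A\rho_u+(A\rho)_u=0,\qquad A'\rho_u+(A\rho)_{uu}=0.$$

Hence $(A\rho^2)_u=0$ and $\rho_{uu}=0$. So we may take $A=u^{-2}$, $a=-1/u$ and $\rho=fu\,\tau(t,x,v^1,v^2)$.

The coefficient of $u_1$ is now $-2\tau_x/u^2$, so $\tau_x=0$. With $X=\sum\lambda^i\partial_{v^i}$, the remaining terms give

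$$\tau_t+fX^2\tau=\nu\tau,\qquad f'X\tau+2f(X\tau)_x=0. \tag{10}$$

If $\tau$ is independent of the potentials, then $\rho$ is a constant multiple of $e^{\nu t}w_{xx}$. This corresponds to the density $e^{\nu t}w_x^2$.

Otherwise $X\tau$, at some fixed $(t,v^1,v^2)$, is a nonzero affine function $\varphi(x)$, and $f\varphi^2$ is constant by (10). By the table, this happens only in rows 5a, 5b and 5d with $\mu=\pm1$. In each of these we may take $\lambda^1=e^{\kappa t}\varphi$ for some $\kappa$, so we are in case (c).

In case (c), take $\lambda^1=\lambda$. Then (10) says that $\tau=\tau(t,v^1)$ solves (7). Integrating twice in $v^1$, choose a solution $\sigma$ of (7) with $\sigma_{vv}=-\tau$. The density $\lambda^{-2}\sigma$ has variational derivative $-fu\sigma_{vv}=\rho$, as required.

**Existence.** In (a) the flux is $-ae^v$, and in (b) it is $(s_x-su)e^v$. In (c) and (e), the density $F$ has flux $\lambda F_v/u-kF$, by (7). In (d), we have $aw_{xx}=-f$ and $m+k'$ is affine. Integration by parts therefore gives

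$$D_t(e^{\nu t}w_x^2)\equiv e^{\nu t}\bigl(\nu w_x^2-2w_{xx}w_t\bigr)\equiv e^{\nu t}(\nu-k'-2m)\,w_x^2=0.\qquad\blacksquare$$

## References

1. N. M. Ivanova, R. O. Popovych, C. Sophocleous, *Group analysis of variable coefficient diffusion–convection equations. III. Conservation laws*, arXiv:0710.3053.
2. N. M. Ivanova, R. O. Popovych, C. Sophocleous, *Conservation laws of variable coefficient diffusion–convection equations*, arXiv:math-ph/0505015.
3. R. L. Bryant, P. A. Griffiths, *Characteristic cohomology of differential systems II: conservation laws for a class of parabolic equations*, Duke Math. J. 78 (1995), 531–676.
4. R. O. Popovych, A. M. Samoilenko, *Local conservation laws of second-order evolution equations*, arXiv:0806.2765.
5. P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993.
6. S. C. Anco, G. Bluman, *Direct construction method for conservation laws of partial differential equations. Part II: General treatment*, European J. Appl. Math. 13 (2002), 567–585.
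7. S. Igonin, *Conservation laws for multidimensional systems and related linear algebra problems*, arXiv:nlin/0203051.
8. R. O. Popovych, A. Sergyeyev, *Conservation laws and normal forms of evolution equations*, arXiv:1003.1648.
9. S. Mizohata, *Unicité du prolongement des solutions pour quelques opérateurs différentiels paraboliques*, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 31 (1958), 219–239.
10. N. M. Ivanova, R. O. Popovych, C. Sophocleous, O. O. Vaneeva, *Conservation laws and hierarchies of potential symmetries for certain diffusion equations*, arXiv:0806.1698.
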